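# Sharp Interior Regularity Estimates in High Conductivity Homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conductivity equations in a homogeneous medium crossed by an $\varepsilon$-periodic array of thin, highly conducting fibres. Briane, Capdeboscq and Nguyen proved uniform $C^{1,\nu}$ estimates for $\nu<1/2$, at distances from the fibres larger than $\varepsilon^{15/14}$. We show that these estimates hold for every $\nu\in[0,1)$, and that they hold if and only if the distance is at least of order $\varepsilon^{2/(1+\nu)}$. We also find the order of the best constant, for sources in $L^p$ with any $p>1$ and for bounded boundary data. For boundary data, the result covers all conductivities $\alpha\ge1$ and all radii up to $\varepsilon^2$. The source estimate extends to $\nu=1$ when the reinforced region is smooth, and loses exactly one logarithm when it is a square. Upper bounds are proved for inclusions of any shape, in terms of capacity. As an application, we determine how close to a fibre a defect must be for its signature to be amplified.

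## 1 Introduction

Let a conductor fill the cylinder $\Omega=\omega\times(-L,L)$, where $\omega\subset\mathbb R^2$ is a smooth bounded domain. Fix non-empty open sets $\omega_0\Subset\omega_1\Subset\omega$, and write $x=(x',x_3)$. Given a period $\varepsilon$ and a radius $0<\rho\le\varepsilon^2$, let $z_i$ be the points of $\varepsilon\mathbb Z^2$ for which the disc $D_i=D(z_i,\rho)$ lies in $\omega_0$. The conductivity $a=a(x')$ equals $\alpha\ge1$ in the fibres $D_i\times(-L,L)$, and $1$ elsewhere. The conductance and the capacity of the fibres, per unit volume, are measured by
$$
\kappa=\frac{\pi(\alpha-1)\rho^2}{\varepsilon^2},\qquad \gamma=\frac{2\pi}{\varepsilon^2\ln(\varepsilon/\rho)}.\tag{1}
$$
We speak of the *critical regime* when $\kappa$ and $\gamma$ stay between two positive constants. For a source $F$, let $U,V\in H_0^1(\Omega)$ solve
$$
-\operatorname{div}(a\nabla U)=F,\qquad-\Delta V=F.\tag{2}
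$$
For $\Phi\in H^1(\Omega)$, let $W$ solve
$$
\operatorname{div}(a\nabla W)=0\ \text{ in }\Omega,\qquad W=\Phi\ \text{ on }\partial\Omega.\tag{3}
$$

The critical regime goes back to Fenchenko & Khruslov [9], and its homogenized limit is non-local [3, 7]. The gradient bounds of Li & Vogelius [12] depend on the contrast, so they give no uniform information here. Briane, Capdeboscq & Nguyen [6] showed that $\nabla W$ is in general unbounded in $L^p_{\rm loc}$ for $p>2$. Their main theorems state that $U-V$ and $W$ are nevertheless bounded in $C^{1,\nu}$, by $\|F\|_{L^2}$ and $\|\Phi\|_{C^1}$ respectively, at distance $\varepsilon^{1+\tau}$ from the fibres, provided that
$$
0<\nu<\frac12,\qquad \tau<\frac{1-2\nu}{14+4\nu}.
$$
We know of no later improvement of these theorems. Sharp $W^{1,p}$ estimates for the related Dirichlet problem in a perforated domain are due to Shen & Wallace [13].

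The aim of this work is to find the optimal form of the theorems of [6]. In the critical regime, for every $0\le\nu<1$, we show that both estimates hold if and only if
$$
\tau\le\frac{1-\nu}{1+\nu}.
$$
In particular, the gradient is bounded down to distance $\varepsilon^2$, and no further. The reason is that a bounded potential can place a charge of order at most $1/\ln(\varepsilon/\rho)\approx\varepsilon^2$ on each unit length of a fibre. At distance $d$ this charge creates a potential of size $\varepsilon^2\ln d$. The argument uses little about the interior of the fibres, and it also applies to fibres that are curved, crossing or anisotropic.

From [6] we keep the separation of the variable $x_3$, the use of planar supremum estimates, and the splitting of the field of a fibre into a mean part and an oscillating part. The summation of Fourier modes is replaced by a dyadic decomposition whose terms are bounded by capacities.

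The results are stated in Section 2, and the upper bounds are derived in Section 3. Section 4 concerns defects. Section 5 contains the lower bounds, and Section 6 treats $\nu=1$. Sections 7 and 8 prove the supremum estimates and the two-dimensional proposition used in Section 3.

## 2 Main regularity estimates

Fix $0<L'<L$. Let $d(x')$ be the distance from $x'$ to $\bigcup_iD_i$, and set $\omega^\delta=\{x'\in\omega_1:d(x')>\delta\}$. We write $[\,\cdot\,]_\nu$ for the Hölder seminorm, which is the oscillation when $\nu=0$. The best constants in the two estimates are
$$
\begin{aligned}
N(p,\nu,\delta)&=\sup\big\{\|U-V\|_{C^{1,\nu}(\omega^\delta\times(-L,L))}:F\in L^\infty(\Omega),\ \|F\|_{L^p}\le1\big\},\\
M(\nu,\delta)&=\sup\big\{\|W\|_{C^{1,\nu}(\omega^\delta\times(-L',L'))}:\Phi\in H^1(\Omega),\ |\Phi|\le1\big\}.
\end{aligned}
$$
Positive constants $c,C$ may depend on the fixed sets and exponents, and on any bounds assumed on $\kappa$ and $\gamma$. They never depend on $\varepsilon,\rho,\alpha$ or $\delta$. The notation $X\asymp Y$ means $cY\le X\le CY$. Throughout, $\varepsilon$ is smaller than such a constant.

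To state the result for problem (2), set
$$
\Lambda_p(r)=\begin{cases}1&\text{if }p>3/2,\\ |\ln r|^{1/3}&\text{if }p=3/2,\\ r^{2-3/p}&\text{if }1<p<3/2.\end{cases}
$$

**Theorem 1.** *Assume $\kappa\ge\kappa_->0$ and $\gamma\le\gamma_+$. Let $1<p\le\infty$, $0\le\nu<1$ and $\rho\le\delta\le\varepsilon/8$. If $p\le3/2$, assume also $\delta\ge\sqrt\rho$. Then*
$$
1+N(p,\nu,\delta)\asymp1+\frac{\gamma\varepsilon^2\Lambda_p(\delta)}{\delta^{1+\nu}}.\tag{4}
$$
*The upper bound holds for every $\alpha\ge1$, and for arbitrary centres with $|z_i-z_j|\ge\varepsilon$.*

The bound on $\gamma$ is also necessary, which gives the following characterization.

**Corollary 1.** *Assume $\kappa\ge\kappa_->0$, $0\le\nu<1$ and $0<\delta\le\varepsilon/8$. Along any sequence $\varepsilon\to0$, the constant $N(2,\nu,\delta)$ is bounded if and only if $\gamma(1+\varepsilon^2\delta^{-1-\nu})$ is bounded. In the critical regime this means $\delta\ge c\,\varepsilon^{2/(1+\nu)}$.*

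For problem (3) we need no assumption on $\kappa$ or $\gamma$, and the estimate reaches the surface of the fibres. Set
$$
\mu=\min(\kappa,\gamma),\qquad\beta=\frac{\alpha-1}{\alpha+1},\qquad s=\delta+\rho.
$$

**Theorem 2.** *For all $\alpha\ge1$, $0<\rho\le\varepsilon^2$, $0\le\delta\le\varepsilon/8$ and $0\le\nu<1$,*
$$
M(\nu,\delta)\asymp(1+\mu)^{\frac{1+\nu}2}+\frac{\mu\varepsilon^2}{s^{1+\nu}}+\frac{\beta\rho^2}{s^{2+\nu}}.\tag{5}
$$
*The upper bound holds for arbitrary centres with $|z_i-z_j|\ge\varepsilon$.*

These three results are proved in Sections 3 and 5.

*Remark 1.* In the critical regime, (5) reads $M\asymp1+\varepsilon^2s^{-1-\nu}$. This order is attained by the fixed datum $\Phi=\cos(\pi x_3/2L)$, so smoother data would not improve the distance.

At the end point $\nu=1$, the answer depends on the shape of $\omega_0$.

**Theorem 3.** *In the critical regime, for $p>3/2$ and $\rho\le\delta\le\varepsilon/8$,*
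$$
c\,\varepsilon^2\delta^{-2}\le1+N(p,1,\delta)\le C\big(\varepsilon^2\delta^{-2}+|\ln\varepsilon|\big).
$$
*The lower bound gives the true order if $\omega_0$ is a $C^2$ domain. The upper bound gives the true order if $\omega_0$ is a square with sides parallel to the axes.*

The proof is in Section 6. Our last theorem makes no assumption on the geometry. For a closed set $K\subset\mathbb R^3$, let
$$
\mathcal C_K(r)=\sup_y\operatorname{cap}\big(K\cap\overline B(y,r)\big),
$$
where $\operatorname{cap}$ is the Newtonian capacity.

**Theorem 4.** *Let $O'\Subset O\subset\mathbb R^3$ be bounded open sets. Let $A$ be a bounded measurable symmetric matrix field with $A\ge I$, and $A=I$ outside $K$. Define $U,V,W$ by (2) and (3), with $A,O$ in place of $a,\Omega$. For $p>3/2$, $0\le\nu\le1$ and $0<\delta<1$, we have on $\{x\in O':\operatorname{dist}(x,K)>\delta\}$*
$$
\|U-V\|_{C^{1,\nu}}+\|W\|_{C^{1,\nu}}\le C\Big(1+\int_\delta^1\frac{\mathcal C_K(r)}{r^{3+\nu}}\,dr\Big)\big(\|F\|_{L^p}+\|\Phi\|_{L^\infty}\big),\tag{6}
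$$
*where $C$ depends only on $O$, $O'$ and $p$.*

*Remark 2.* The $\rho$-neighbourhood of an arc of length at most $r$, where $r\ge2\rho$, has capacity at most $Cr/\ln(r/\rho)$. Indeed, its $t$-neighbourhood has volume at most $Crt^2$ for $t\le r$, and one tests with $\ln(r/\mathrm{dist})/\ln(r/\rho)$, truncated to $[0,1]$. Suppose that in each ball of radius $r$ the set $K$ is covered by $C(1+r^2/\varepsilon^2)$ such tubes. Then
$$
\mathcal C_K(r)\le C\gamma\,r(\varepsilon^2+r^2)\qquad\text{for }\sqrt\rho\le r\le1.\tag{7}
$$
This includes parallel fibres with $\varepsilon$-separated centres, and also families of curved or crossing fibres. For all of them, if $\gamma\le\gamma_+$ and $\nu<1$, estimate (6) is uniform at distance $\varepsilon^{2/(1+\nu)}$.

## 3 Planar and capacitary estimates, and their consequences

In this section the centres are only assumed to be $\varepsilon$-separated.

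### 3.1 Towards the upper bound in Theorem 2

Derivatives along the fibres are controlled by the following lemma, proved in Section 7.

**Lemma 1.** *Let $W$ solve (3) with $|\Phi|\le1$. Each $\partial_3^jW$ belongs to $H^1_{\rm loc}(\Omega)$ and solves the same equation. On compact subsets of $\Omega$ it is bounded independently of $a$.*

Thus, for $|x_3|<L'$, the slice $u=W(\cdot,x_3)$ solves a planar problem
$$
-\operatorname{div}(a\nabla u)=ag\ \text{ in }\omega_2,\qquad|u|+|g|\le C,\tag{8}
$$
where $\omega_1\Subset\omega_2\subset\omega$. For any solution $u\in H^1(\omega_2)$ of (8), put
$$
q_i=(\alpha-1)\int_{D_i}g,\qquad m=\varepsilon^{-2}\max_i|q_i|,\qquad\lambda=(1+m)^{1/2}.
$$
We call $q_i$ the charge of $D_i$, because
$$
-\int_{\partial D(z_i,r)}\partial_ru=q_i+\int_{D(z_i,r)}g\qquad\text{for }\rho<r\le\varepsilon/2.\tag{9}
$$
Let $D_i^*=D(z_i,\varepsilon/2)$. We use a variant of the profile of Cioranescu & Murat [8]. With $r=|x'-z_i|$, set
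$$
P_i=\frac1{2\pi}\ln\frac{\varepsilon}{2\max(r,\rho)}+\frac{r^2}{\pi\varepsilon^2}-\frac1{4\pi}\ \text{ in }D_i^*,\qquad P_i=0\ \text{ elsewhere}.
$$
Then $P_i\ge0$, and $P_i$ is $C^1$ across $\partial D_i^*$. For a function $f$ on $\partial D_i$, let $f^0$ be $f$ minus its mean.

**Proposition 1.** *Let $u$ solve (8), and let $0\le\nu<1$ and $0\le\delta\le\varepsilon/8$. Then $m\le C\mu$, and*
$$
|\nabla u|\le C\Big(\lambda+\frac{m\varepsilon^2}{d+\rho}\Big)\quad\text{a.e. in }\omega_1,\tag{10}
$$
$$
[\nabla u]_{\nu,\omega^\delta}\le C\Big(\lambda^{1+\nu}+\frac{m\varepsilon^2}{s^{1+\nu}}+\frac{\beta\lambda\rho^2}{s^{2+\nu}}\Big).\tag{11}
$$
*More precisely,*
$$
u=h+\sum_iq_iP_i+\sum_iS_i,\qquad-\Delta h=g+\frac4{\pi\varepsilon^2}\sum_iq_i\mathbf 1_{D_i^*},\qquad|\nabla h|\le C\lambda\ \text{ in }\omega_1.\tag{12}
$$
*Here $S_i$ is the single layer potential on $\partial D_i$, with kernel $-\frac1{2\pi}\ln|x'|$, of the density*
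$$
\sigma_i^0=-2\beta(\partial_rh_i)^0,\qquad h_i=h+\sum_{j\ne i}S_j,\tag{13}
$$
*and*
$$
\sum_j|S_j|\le C\lambda\varepsilon^2\ \text{ in }\omega,\qquad\sum_{j\ne i}|\nabla S_j|\le C\lambda\varepsilon\ \text{ in }D_i.\tag{14}
$$

The proof is given in Section 8.

*Proof of the upper bound in Theorem 2.* By Lemma 1, Proposition 1 applies to the slices of $W$ and of $\partial_3W$, with $\omega_1$ slightly enlarged. Estimate (10) gives
$$
|\nabla W|+|\nabla\partial_3W|\le C\Big((1+\mu)^{1/2}+\frac{\mu\varepsilon^2}{d+\rho}\Big).\tag{15}
$$
This bounds $\nabla W$ and its Lipschitz constant in $x_3$. It also bounds the Lipschitz constant of $\partial_3W$ in $x'$, because nearby points $x',y'\in\omega^\delta$ are joined in $\{d\ge\delta\}$ by a path of length at most $\frac\pi2|x'-y'|$.

The remaining seminorm is bounded by (11). Since $\lambda\le C(1+\mu)^{1/2}$ and $\rho^2/s\le\varepsilon^2$, the last term of (11) is controlled by the last two terms of (5). ∎

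### 3.2 Towards Theorem 4 and the upper bound in Theorem 1

Let $\Gamma(x)=1/(4\pi|x|)$. The next lemma is the harmonic form of Vitushkin's localization argument [15]; see also [10]. We include its short proof.

**Lemma 2.** *Let $\phi$ be smooth and supported in a closed ball $B$ of radius $r$. Suppose that, near $\operatorname{supp}\phi$, the function $w$ is bounded, and harmonic outside a closed set $K$. Then*
$$
|\langle\Delta w,\phi\rangle|\le C\operatorname{cap}(K\cap B)\,\|w\|_{L^\infty(\operatorname{supp}\phi)}\sum_{j\le2}r^j\|\nabla^j\phi\|_\infty.
$$

*Proof.* Normalize the last two factors to be $1$. The function
$$
T=\Gamma*(-\phi\Delta w)=\phi w+2\nabla\Gamma*(w\nabla\phi)-\Gamma*(w\Delta\phi)
$$
is bounded by an absolute constant, is harmonic outside $K\cap B$, and vanishes at infinity. Let $E$ be a smooth compact neighbourhood of $K\cap B$. By the maximum principle, $|T|$ is at most $C$ times the capacitary potential of $E$. At infinity, $T=-\langle\Delta w,\phi\rangle\Gamma+O(|x|^{-2})$. Hence $|\langle\Delta w,\phi\rangle|\le C\operatorname{cap}E$, and we let $E$ decrease to $K\cap B$. ∎

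Fix a radial $\psi\in C_c^\infty(B(0,1))$ with $\psi\ge0$ and $\int\psi=1$, and set $\psi_r=r^{-3}\psi(\cdot/r)$. By Newton's theorem, $\Theta=\Gamma*(\psi_{1/2}-\psi_1)$ is smooth, radial, non-negative, non-zero and supported in the unit ball.

Let $R_0\le1/2$ be a small fixed radius. For $\delta\le R_0$, choose $R=2^J\delta\in(R_0/2,R_0]$. If $w$ is harmonic outside $K$, the mean value property gives, at distance more than $\delta$ from $K$,
$$
w=w*\psi_\delta=w*\psi_R+\sum_{r\in\{2\delta,4\delta,\dots,R\}}w_r,\qquad w_r=w*(\psi_{r/2}-\psi_r).\tag{16}
$$
The functions $w_r$ are smooth across $K$, and
$$
\nabla^jw_r(x)=r^{-1-j}\Big\langle-\Delta w,(\nabla^j\Theta)\Big(\frac{x-\cdot}r\Big)\Big\rangle.\tag{17}
$$

We also use the following classical bound, recalled in Section 7. If $O\subset\mathbb R^n$, $A\ge I$, and $v\in H_0^1(O)$ solves $-\operatorname{div}(A\nabla v)=f$, then
$$
\|v\|_\infty\le C(n,p)\,|O|^{\frac2n-\frac1p}\|f\|_{L^p}\qquad\text{for }p>n/2.\tag{18}
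$$

*Proof of Theorem 4.* Let $w$ be $U-V$ or $W$. It is harmonic outside $K$, and $\|w\|_\infty$ is controlled by (18) or by the maximum principle. By Lemma 2 and (17),
$$
|\nabla^jw_r|\le C\,\mathcal C_K(r)\,r^{-1-j}\|w\|_\infty\qquad(j\le2)
$$
in a fixed neighbourhood of $O'$. Hence $\|w_r\|_{C^{1,\nu}(O')}\le C\,\mathcal C_K(r)r^{-2-\nu}\|w\|_\infty$. Since $\mathcal C_K$ is non-decreasing, summing in (16) gives (6). The case $\delta>R_0$ follows from the case $\delta=R_0$. ∎

We return to the cylinder. Extend $U,V,F$ to $\omega\times\mathbb R$ by successive odd reflections across $x_3=\pm L$. Equations (2) still hold, and $w=U-V$ is harmonic outside $K=\bigcup_i\overline{D_i}\times\mathbb R$.

When $p\le3/2$, $w$ is not bounded in terms of $\|F\|_{L^p}$, so we average along the fibres. Let $J_r=(1-r^2\partial_3^2)^{-1}$, which is convolution in $x_3$ with $e^{-|x_3|/r}/(2r)$.

**Lemma 3.** *For $1<p\le\infty$ and $0<r\le1/2$,*
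$$
\|J_rU\|_\infty\le C\Lambda_p(r)\|F\|_{L^p}.
$$
*If $3/2<p\le2$ and $0<\theta<2-3/p$, then $\|U(\cdot+ye_3)-U\|_\infty\le C|y|^\theta\|F\|_{L^p}$ for all $y\in\mathbb R$. The constants do not depend on $a$, so the same bounds hold for $V$.*

This lemma is proved in Section 7.

*Proof of the upper bound in Theorem 1.* Let $\|F\|_{L^p}\le1$.

*First step: $\delta\ge\sqrt\rho$.* The function $J_rw$ is harmonic outside $K$, and $\langle\Delta w,\phi\rangle=\langle\Delta J_rw,(1-r^2\partial_3^2)\phi\rangle$. Lemmas 2 and 3, with (7) and (17), therefore give
$$
|\nabla^jw_r|\le Ce(r)r^{-j}\quad(j\le2),\qquad e(r)=\gamma\Lambda_p(r)(\varepsilon^2+r^2),\tag{19}
$$
in a fixed neighbourhood of $\omega_1\times\mathbb R$. Also, $w*\psi_R=J_Rw*(1-R^2\partial_3^2)\psi_R$ is bounded in $C^2$. Since $p>1$,
$$
\sum_r\frac{e(r)}r\le C\big(1+\gamma\varepsilon^2\Lambda_p(\delta)\delta^{-1}\big),
$$
which settles the case $\nu=0$.

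For $0<\nu<1$, let $X$ be the right-hand side of (4). We claim that $e(r)\le CXr^{1+\nu}$. For $\delta\le r\le\varepsilon$ this holds because $\Lambda_p$ is non-increasing. For $r\ge\varepsilon$ it follows from $\Lambda_p(r)r^{1-\nu}\le C(1+\Lambda_p(\varepsilon)\varepsilon^{1-\nu})$. Hence, for $t=|x-y|\le R_0$,
$$
\sum_r|\nabla w_r(x)-\nabla w_r(y)|\le CX\sum_rr^\nu\min(1,t/r)\le CXt^\nu.
$$
More distant pairs are covered by the gradient bound.

*Second step: $\rho\le\delta<\sqrt\rho$ and $p>3/2$.* We may assume $p\le2$. Let $x$ be at distance $d\in(\rho,\sqrt\rho]$ from the $i$-th fibre, and set $\ell=\rho^{1/4}$. Since $\gamma\le\gamma_+$, the cylinder $T=D(z_i,\ell)\times(x_3-\ell,x_3+\ell)$ meets no other fibre.

Write $U=U_0+U_1$ in $T$, where $U_1\in H_0^1(T)$ and $\operatorname{div}(a\nabla U_0)=0$. By (18), $|U_1|\le C\ell^{2-3/p}$ and $|U_0|\le C$. Rescale $T$ to unit size, and apply (15) with a fixed small separation parameter and a single fibre of radius $\rho^{3/4}$. This gives
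$$
|\nabla U_0|\le C\Big(\frac1\ell+\frac1{d\,|\ln\rho|}\Big)\quad\text{in }B(x,d/2).
$$
Moreover, $V$ is locally bounded in $W^{2,p}\subset C^{2-3/p}$. The oscillation of $w$ on $B(x,d/2)$ is therefore at most
$$
C\big(\ell^{2-3/p}+\rho^{1/4}+|\ln\rho|^{-1}\big)\le C\gamma\varepsilon^2.
$$
As $w$ is harmonic there, $|\nabla^jw|\le C\gamma\varepsilon^2d^{-j}$ in $B(x,d/4)$ for $j=1,2$.

With the first step, this gives $|\nabla w|\le C\gamma\varepsilon^2/\delta$ on $\omega^\delta\times\mathbb R$, which handles pairs of points at least $\delta/4$ apart. A closer pair lies either in $\omega^{\sqrt\rho}\times\mathbb R$ or in one of the balls $B(x,d/4)$, and the estimate follows in both cases. ∎

## 4 Application to defects close to the fibres

Consider the critical regime. Let $G\subset\omega^\delta\times(-L',L')$ have positive measure, and replace the conductivity in $G$ by a fixed positive constant $k\ne1$. As in [6], the signature $\mathcal R_G(\Phi)$ of this defect is the resulting change in the Dirichlet-to-Neumann quadratic form.

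**Corollary 2.** *For $0\le\delta\le\varepsilon/8$,*
$$
\sup_{G}\ \sup_{|\Phi|\le1}\frac{|\mathcal R_G(\Phi)|}{|G|}\asymp1+\frac{\varepsilon^4}{(\delta+\rho)^2}.
$$

*Proof.* We use the energy comparison of [11, 1]. By the Dirichlet principle,
$$
\mathcal R_G(\Phi)=\min_{v\in H_0^1(\Omega)}\Big\{\int_\Omega a|\nabla v|^2+(k-1)\int_G|\nabla W+\nabla v|^2\Big\}.
$$
Minimizing pointwise, and taking $v=0$, give
$$
(1-1/k)\int_G|\nabla W|^2\le\mathcal R_G(\Phi)\le(k-1)\int_G|\nabla W|^2.
$$
So the supremum over $G$ is comparable to $\|\nabla W\|^2_{L^\infty(\omega^\delta\times(-L',L'))}$. Now use Theorem 2 with $\nu=0$, and the solution $W=x_3/L$. ∎

Thus all signatures are $O(|G|)$ exactly when $\delta\ge c\varepsilon^2$. The defects in [6] are kept at distance $\varepsilon^{17/16}$.

## 5 Proof of the lower bounds

The centres are now on the lattice. Let $Y_i=z_i+(-\varepsilon/2,\varepsilon/2)^2$, and let $\langle v\rangle_i$ be the mean of $v$ on $D_i$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

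We need two elementary facts. First, a constant vector field has no flux through a circle. So (9) with $r=2s$ shows that every solution of (8) satisfies
$$
[\nabla u]_{\nu,\omega^\delta}\ge c\,|q_i|\,s^{-1-\nu}-C\qquad(0\le\nu\le1).\tag{20}
$$
Second, by the Cauchy–Schwarz inequality, the means of $v$ on $\partial D_i$ and $\partial D_i^*$ differ by at most $C(\ln(\varepsilon/\rho))^{1/2}\|\nabla v\|_{L^2(Y_i)}$. With the Poincaré and trace inequalities, this gives
$$
\int_{Y_i}|v-\langle v\rangle_i|^2\le\frac C\gamma\int_{Y_i}|\nabla v|^2.\tag{21}
$$

### 5.1 The boundary value problem

Let $k=\pi/(2L)$. The solution of (3) with $\Phi=\cos kx_3$ is $W^0=u(x')\cos kx_3$, where $u$ solves (8) in $\omega$ with $g=-k^2u$, and $u=1$ on $\partial\omega$.

**Lemma 4.** *If $\mu\le\mu_0$, the charges of this function $u$ satisfy $q_i\le-c(\mu_0)\,\mu\varepsilon^2$ for every $i$.*

*Proof.* We may assume $\alpha>1$. By the maximum principle $0\le u\le1$, so
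$$
q_i=-k^2\kappa\varepsilon^2\langle u\rangle_i\le0.
$$
Here $\lambda\le C$. Averaging (12) on $D_i$ and using (14), we find
$$
-q_i=\tilde\mu\,\varepsilon^2\big(h(x')+O(\varepsilon)\big)\ \text{ for }x'\in D_i^*,\qquad\frac1{\tilde\mu}=\frac1{k^2\kappa}+\varepsilon^2\langle P_i\rangle_i\asymp\frac1\mu.
$$
Set $\tilde h=h+C_1\varepsilon$ with $C_1$ large. Since $q_iP_i\le0$, we have $\tilde h\ge u$. The equation for $h$ then gives $\Delta\tilde h\le C_2^2\tilde h$ in $\omega$, and $\tilde h\ge1$ on $\partial\omega$. Comparison with a small multiple of $e^{C_2x_1}$ shows that $\tilde h\ge c$. Hence $-q_i\ge c\mu\varepsilon^2$. ∎

*Proof of the lower bound in Theorem 2.* Clearly $M\ge1$, so additive constants may be ignored. The threshold $\mu_0$ is fixed in the second step.

*First step: the first two terms when $\mu\le\mu_0$.* The first term is bounded, and the second follows from Lemma 4 and (20).

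*Second step: the first two terms when $\mu\ge\mu_0$.* Fix $y\in\omega_0$, and let $\ell=A\mu^{-1/2}$, where $A$ is a large constant. We choose $\mu_0$ after $A$, so large that $D(y,5\ell)\subset\omega_0$. Since $\mu\le\gamma$, we have $\ell\ge10\varepsilon$. Set
$$
\zeta=\chi\Big(\frac{|x'-y|}{2\ell}\Big),\qquad\Phi=\zeta+\sum_i\big(\zeta(z_i)-\zeta\big)\chi\Big(\frac{|x'-z_i|}{2\rho}\Big).
$$
Then $0\le\Phi\le1$, $|\Phi-\zeta|\le C\rho/\ell$, $|\nabla\Phi|\le C/\ell$, and $\Phi$ is constant on each fibre. So $v=W-\Phi$ satisfies
$$
\int_\Omega a|\nabla v|^2\le\int_\Omega a|\nabla\Phi|^2\le C.
$$
As $v$ vanishes at $x_3=\pm L$, we have $\varepsilon^2\sum_i\int\langle v\rangle_i^2\,dx_3\le C/\kappa$. With (21), this yields
$$
\int_{D(y,4\ell)\times(-L,L)}|W-\zeta|^2\le\frac C\mu=\frac{C\ell^2}{A^2}.
$$
By Fubini's theorem, we can choose $|x_3|<L'$, and $x_2$ with $|x_2-y_2|<\ell/2$ and $\operatorname{dist}(x_2,\varepsilon\mathbb Z)>\varepsilon/4$, such that
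$$
\int_{|x_1-y_1|<3\ell}|W-\zeta|^2\,dx_1\le C\ell/A^2.
$$
This segment lies in $\omega^\delta\times(-L',L')$. If $A$ is large, it contains three successive points at which $W<1/4$, $W>3/4$ and $W<1/4$. So $\partial_1W$ takes values above $c/\ell$ and below $-c/\ell$ on it. Hence $M\ge c\mu^{(1+\nu)/2}$.

Now apply (10) to this slice at one of these points. Since $m\varepsilon^2\le C$, we get $c\mu^{1/2}\le\lambda+m\varepsilon\le C\lambda$. Thus $m\ge c\mu$ if $\mu_0$ is large, and (20) gives the second term.

*Third step: the last term.* Take $W=u(x')$, where $u$ solves (8) in $\omega$ with $g=0$, and $u=x_1$ on $\partial\omega$. All charges vanish. By (12) and (14), $h$ is harmonic and $h=x_1+O(\varepsilon^2)$. So $h_i$ is harmonic in $D_i^*$, and $c_1=\partial_1h_i(z_i)=1+O(\varepsilon)$.

Use polar coordinates $(r,\vartheta)$ about $z_i$. By (13), the coefficient of $\cos\vartheta$ in $u$ is $u_1(r)=c_1(r-\beta\rho^2/r)$ for $\rho<r<\varepsilon/2$. Therefore
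$$
\frac1\pi\int_0^{2\pi}\nabla u\cdot(\cos2\vartheta,\sin2\vartheta)\,d\vartheta=u_1'-\frac{u_1}r=\frac{2c_1\beta\rho^2}{r^2}.
$$
The left-hand side is unchanged if a constant vector is subtracted from $\nabla u$. Taking $r=2s$ gives $M\ge c\beta\rho^2s^{-2-\nu}$. ∎

### 5.2 The source problem

*Proof of the lower bound in Theorem 1.* The hypotheses imply $\mu\asymp\gamma$ and $\alpha\ge2$. Write $q=\gamma\varepsilon^2$.

*First step: $p>3/2$.* Take $U=\xi(x')W^0$, where $\xi\in C_c^\infty(\omega)$ equals $1$ near $\overline{\omega_1}$. The source $F$ is uniformly bounded and vanishes near $\overline{\omega_1}\times\mathbb R$, so $V$ is bounded in $C^2$ there. Lemma 4 and (20) give
$$
N(p,\nu,\delta)\ge cq\delta^{-1-\nu}-C\qquad(0\le\nu\le1).
$$

*Second step: solutions concentrated near one fibre.* Place a centre at the origin, and write $r=|x'|$. Fix an even $b\in C_c^\infty(-1,1)$ with $tb'(t)\ge0$ everywhere and $b'(t)=t$ for $|t|\le1/2$. For $\delta\le\ell\le\varepsilon/2$, set $H(x_3)=(\gamma/\kappa)\ell^2b(x_3/\ell)$ and
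$$
U_\ell=\begin{cases}H-\frac14(r^2-\rho^2)H''&\text{if }r<\rho,\\[2pt]\chi(r/\ell)\big(H-\frac12\alpha\rho^2H''\ln(r/\rho)\big)&\text{if }r>\rho.\end{cases}
$$
Both $U_\ell$ and $a\,\partial_rU_\ell$ are continuous at $r=\rho$. We have $\alpha\rho^2|H^{(j)}|\le Cq\ell^{2-j}$ and $q\ln(\ell/\rho)\le2\pi$. So $F_\ell=-\operatorname{div}(a\nabla U_\ell)$ satisfies
$$
|F_\ell|\le C\ell^{-2}\mathbf 1_{B(0,2\ell)},
$$
and $|F_\ell|\le Cq\ell^{-2}$ in the fibre. Let $V_\ell\in H_0^1(\Omega)$ solve $-\Delta V_\ell=F_\ell$. Then $-\Delta(U_\ell-V_\ell)$ is the sum of the surface density $q\,b''(x_3/\ell)/(2\pi\rho)$ on $r=\rho$ and the volume density $(1/\alpha-1)F_\ell$ in $r<\rho$.

Let $x_\pm=(\pm2\delta,0,0)$ and $\mathcal D(w)=\partial_1w(x_-)-\partial_1w(x_+)$. The Newtonian potential of the surface density contributes to $\mathcal D(U_\ell-V_\ell)$ the amount
$$
2q\int\mathcal K(t)\,b''(t/\ell)\,dt=-2q\ell\int\mathcal K'(t)\,b'(t/\ell)\,dt,
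$$
where $\mathcal K(t)$ is the mean over $|y'|=\rho$ of
$$
\frac{2\delta-y_1}{4\pi\big(|x_+'-y'|^2+t^2\big)^{3/2}}.
$$
The function $\mathcal K$ decreases with $|t|$, and $-\mathcal K'\ge c\delta^{-3}$ on $[\delta/4,\delta/2]$. So this contribution is at least $cq/\delta$. The volume density contributes at most $Cq\rho^2/(\ell\delta^2)\le C\rho q/\delta$ in absolute value. The regular part of the Green function of $\Omega$ contributes $O(q\ell)$. Hence
$$
\mathcal D(U_\ell-V_\ell)\ge cq/\delta.
$$

*Third step: $p\le3/2$.* If $p<3/2$, take $\ell=\delta$. Since $\|F_\delta\|_{L^p}\le C\delta^{3/p-2}$, we obtain $N\ge cq\Lambda_p(\delta)\delta^{-1-\nu}$.

If $p=3/2$, take $F=\sum_{0\le j<n}F_{2^j\delta}$ with $n=\lfloor\log_2(\varepsilon/\delta)\rfloor$. Then $|F|\le C(\delta+|x|)^{-2}\mathbf 1_{B(0,\varepsilon)}$, so $\|F\|_{L^{3/2}}\le Cn^{2/3}$. As $\mathcal D(U-V)\ge cnq/\delta$, we get $N\ge cn^{1/3}q\delta^{-1-\nu}$.

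Fix $\eta>0$ with $(1+\eta)(1+\nu)<2$. If $\delta\le\varepsilon^{1+\eta}$, then $n\ge c|\ln\delta|$, as required. Otherwise the right-hand side of (4) is bounded. ∎

*Proof of Corollary 1.* When $\gamma$ is bounded, the claim follows from Theorem 1. Indeed, for $\delta<\rho$, both $N$ and $\gamma\varepsilon^2\delta^{-1-\nu}$ are at least $c/(\rho|\ln\rho|)-C$, which tends to infinity. It remains to exclude the case where $\gamma\to\infty$ and $N(2,\nu,\delta)$ is bounded.

Let $\Omega_0=\omega_0\times(-L,L)$, fix $V\in C_c^\infty(\Omega_0)$, and take $F=-\Delta V$. Along a subsequence, $w=U-V$ converges to some $w_*$, weakly in $H_0^1$ and strongly in $L^2$.

On the faces $\partial Y_i\times(-L,L)$ we have $|\nabla w|\le C\|F\|_{L^2}$. Interpolate the values of $w$ at the corners of the cells, bilinearly in $x'$. The interpolant obeys the same gradient bound. By Poincaré's inequality in each cell, it differs from $w$ by $O(\varepsilon)$ in $L^2$. Hence $|\nabla w_*|\le C\|F\|_{L^2}$ in $\Omega_0$.

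Let $\hat U=\langle U\rangle_i$ on $Y_i\times(-L,L)$, and $\hat U=0$ elsewhere. Equations (2) and Jensen's inequality give
$$
-\int\nabla V\cdot\nabla w=\int|\nabla w|^2+\int(a-1)|\nabla U|^2\ge\int|\partial_3w|^2+\kappa_-\int|\partial_3\hat U|^2.
$$
By (21), $\hat U\to V+w_*$ in $L^2_{\rm loc}(\Omega_0)$. Lower semicontinuity yields
$$
c\|\partial_3V\|_{L^2}^2\le-\int\nabla V\cdot\nabla w_*\le C\|\nabla V\|_{L^1}\|\Delta V\|_{L^2},
$$
with constants independent of $V$. For a fixed bump function rescaled to size $\ell$, this reads $c\ell\le C\ell^{3/2}$, which fails for small $\ell$. ∎

## 6 Proof of the end point result

We prove Theorem 3. Its lower bound was obtained in the first step of Section 5.2. Summing (19) with $j=2$ gives the upper bound for $\delta\ge\sqrt\rho$. The second step in Section 3.2 is valid for $\nu=1$, and extends it to $\delta\ge\rho$.

The scales $r\le\varepsilon$ contribute at most $C\varepsilon^2\delta^{-2}$, and the logarithm is negligible when $\delta<\sqrt\rho$. It remains to study $\sum_{r\ge\varepsilon}\nabla^2w_r$. We may assume $3/2<p\le2$ and $\|F\|_{L^p}\le1$. Set $\theta=\frac23(2-3/p)$.

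*First step: the charges vary slowly.* Let $\mathcal Z=\{z_i\}\times\varepsilon\mathbb Z$. Choose $0\le\eta\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\eta(\cdot-n)=1$. For $y\in\mathcal Z$, set
$$
\varphi_y(x)=\chi\Big(\frac{2|x'-y'|}\varepsilon\Big)\eta\Big(\frac{x_3-y_3}\varepsilon\Big),\qquad Q_y=\langle-\Delta w,\varphi_y\rangle.
$$
Then $\sum_y\varphi_y=1$ near $K$. We claim that
$$
|Q_y|\le C\varepsilon^3,\qquad|Q_y-Q_{\tilde y}|\le C\varepsilon^3|y-\tilde y|^\theta.\tag{22}
$$
The first bound follows from Lemma 2 and (7). For the second, let $e=(z_j-z_i,0)\ne0$. In the tube $D_i^*\times(-L,L)$, the function $U(\cdot+e)-U$ solves the conductivity equation with source $F(\cdot+e)-F$. It vanishes at the ends of the tube. On the lateral boundary it is at most $C|e|^\theta$, because $V$ is Hölder continuous and $w$ coincides there with $w*\psi_{\varepsilon/8}$, which is uniformly Lipschitz by (19).

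By the maximum principle and (18), $|U(\cdot+e)-U|\le C(|e|^\theta+\varepsilon^\theta)\le C|e|^\theta$ in the tube. Lemma 3 handles vertical shifts. So $|w(\cdot+\tilde y-y)-w|\le C|y-\tilde y|^\theta$ on $\operatorname{supp}\varphi_y$, and Lemma 2 applied to this difference proves (22).

*Second step: a formula for $\nabla^2w_r$.* Fix $x$ and $r\ge\varepsilon$. Let $y_x$ be a point of $\mathcal Z$ nearest to $x$, and let $\phi=(\nabla^2\Theta)((x-\cdot)/r)$. By Lemma 2,
$$
\big|\big\langle\Delta w,\varphi_y(\phi-\phi(y))\big\rangle\big|\le C\varepsilon^4/r,
$$
and at most $C(r/\varepsilon)^3$ of these terms are non-zero. So (17) and (22) give
$$
\nabla^2w_r(x)=r^{-3}Q_{y_x}\sum_{y\in\mathcal Z}\phi(y)+O(r^\theta+\varepsilon/r).
$$
For a $C^2$ domain or a square, the sets $\omega_0$ and $\bigcup_iY_i$ differ in $D(x',r)$ by an area $O(\varepsilon r)$. Comparing the Riemann sum with its integral, we obtain
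$$
\nabla^2w_r(x)=\varepsilon^{-3}Q_{y_x}I_r+O(r^\theta+\varepsilon/r),\qquad I_r=r^{-3}\int_{\omega_0\times\mathbb R}\phi.\tag{23}
$$
The errors have a bounded sum over the dyadic scales $r\ge\varepsilon$.

*Third step: $C^2$ domains.* We use a cancellation familiar from the theory of vortex patches [4]. Since $\nabla^2\Theta$ is even and has integral zero, $\phi$ has integral zero over every half-space whose boundary contains $x$.

Let $t=\operatorname{dist}(x',\partial\omega_0)$. If $r\le t$, then $I_r=0$. If $r>t$, then in $D(x',r)$ the set $\omega_0$ differs from a half-plane through $x'$ by an area $O(rt+r^3)$. So $|I_r|\le C(t/r+r)$. Hence $\sum_r|I_r|\le C$, and there is no logarithm.

*Fourth step: the square.* Let $x'_0$ be the lower left corner, and let $x=(x_0'-(\varepsilon,\varepsilon),0)$, so that $x'\in\omega^\delta$. The $(1,2)$ entry of $I_r$ equals
$$
\int_{\mathbb R}\Theta(0,0,t)\,dt+O(\varepsilon/r),
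$$
and this integral is positive. Take $U=\xi W^0$ as in Section 5.2, whose source is bounded in $L^\infty$. Lemma 4 gives $Q_{y_x}\le-c\varepsilon^3$. Use (16) with $\varepsilon/8$ in place of $\delta$. Then (19) and (23) give $|\partial_{12}w(x)|\ge c|\ln\varepsilon|-C$. ∎

## 7 Supremum estimates along the fibres

*Proof of Lemma 1.* Since $a$ does not depend on $x_3$, difference quotients show that $\partial_3W\in H^1_{\rm loc}$ solves the same equation. To bound it, we use Brandt's reflection argument [5].

Let $\omega_0\Subset\omega'\Subset\omega$ and $|t_0|<L-\ell$. Choose a smooth $\xi\ge0$ which vanishes on $\omega'$ and equals $1$ on $\partial\omega$. On $\omega\times(0,\ell)$, compare
$$
Z(x',t)=W(x',t_0+t)-W(x',t_0-t)\qquad\text{with}\qquad Z^+=2\xi(x')+C_1t(2\ell-t).
$$
We have $\operatorname{div}(a\nabla Z)=0$ and $\operatorname{div}(a\nabla Z^+)=2\Delta\xi-2C_1a$. Take $C_1\ge\max(\|\Delta\xi\|_\infty,2\ell^{-2})$. Then $Z^+$ is a supersolution, and $|Z|\le Z^+$ on the boundary because $|W|\le1$. Hence $|Z|\le Z^+$ everywhere. Letting $t\to0$ gives $|\partial_3W|\le C_1\ell$ on $\omega'\times(-L+\ell,L-\ell)$. Higher derivatives are bounded by repeating the argument on smaller cylinders. ∎

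For Lemma 3 we use Talenti's comparison theorem [14], in the following form. Let $O\subset\mathbb R^n$ be bounded and open, and let $A\ge I$ be bounded, measurable and symmetric. If $v\in H_0^1(O)$ solves $-\operatorname{div}(A\nabla v)=f$, then
$$
\|v\|_\infty\le C(n)\int_0^{|O|}t^{\frac2n-2}\Big(\int_0^tf^*\Big)\,dt,
$$
where $f^*$ is the decreasing rearrangement of $|f|$. Hölder's inequality gives (18). For $O=\Omega$, exchanging the integrals first gives
$$
\|U\|_\infty\le C\int_0^{|\Omega|}t^{-1/3}F^*(t)\,dt\le C\big(p-\tfrac32\big)^{-1/3}\|F\|_{L^p},\tag{24}
$$
with $C$ independent of $p\in(3/2,2]$.

*Proof of Lemma 3.* For $p>3/2$, the first estimate follows from (18). From now on let $1<p\le2$.

*First step: a planar bound.* Let $\mathcal A=-a^{-1}\operatorname{div}(a\nabla\,\cdot)$ on $L^2(\omega,a\,dx')$, with Dirichlet conditions. Fix $c_0>0$. For bounded $f\ge0$ and $\ell>0$, we claim that $v=(\mathcal A+c_0\ell^{-2})^{-1}(f/a)$ satisfies
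$$
0\le v\le C\ell^{2-2/p}\|f\|_{L^p(\omega)}.\tag{25}
$$
Indeed, $v$ is non-negative, continuous on $\overline\omega$, and solves $-\operatorname{div}(a\nabla v)+c_0\ell^{-2}av=f$. Test with $(v+t)^{p-1}-t^{p-1}$ and let $t\to0$. Since $a\ge1$, this gives $\|v\|_{L^p}\le C\ell^2\|f\|_{L^p}$. Let $v_0=\ell^{2-2/p}\|f\|_{L^p}$. The open set $O=\{v>v_0\}$ then has measure at most $C\ell^2$. On $O$, the function $v-v_0\in H_0^1(O)$ is a subsolution of the equation with source $f$. So (18) with $n=2$ proves (25).

*Second step: separation of variables.* Let $\mathcal B=-\partial_3^2$ on $(-L,L)$, with Dirichlet conditions. Then
$$
U=\int_0^\infty e^{-t\mathcal A}e^{-t\mathcal B}(F/a)\,dt.
$$
The one-dimensional heat kernel bounds give, for some $c_0>0$,
$$
\|J_re^{-t\mathcal B}\|_{L^p\to L^\infty}\le Ce^{-c_0t}(r^2+t)^{-\frac1{2p}}\le C\sum_\ell\ell^{-1/p}e^{-c_0t/\ell^2},
$$
where $\ell$ runs over the powers of $2$ in $[r,1]$. The semigroup $e^{-t\mathcal A}$ preserves positivity. With $f(x')=\|F(x',\cdot)\|_{L^p(-L,L)}$, estimate (25) therefore gives
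$$
|J_rU|\le C\sum_\ell\ell^{-1/p}(\mathcal A+c_0\ell^{-2})^{-1}(f/a)\le C\|F\|_{L^p}\sum_\ell\ell^{2-3/p}.
$$
This is the first estimate for $p<3/2$.

Now replace $J_r$ by the difference operator of step $y$ in $x_3$. The heat kernel bound becomes $Ce^{-c_0t}|y|^\theta t^{-\theta/2-1/(2p)}$. The same computation, summed over all powers of $2$ in $(0,1]$, gives $C|y|^\theta\|F\|_{L^p}\sum_\ell\ell^{2-3/p-\theta}$. This is the second estimate.

*Third step: $p=3/2$.* Let $\eta=1/(4|\ln r|)$. The map $F\mapsto J_rU\in L^\infty$ has norm at most $Cr^{-2/5}$ on $L^{5/4}$. By (24), it has norm at most $C\eta^{-1/3}$ on $L^{3/2+\eta}$. In the Riesz–Thorin bound for $L^{3/2}$, the first norm appears with an exponent $O(\eta)$. Since $r^{-O(\eta)}\le C$, the norm on $L^{3/2}$ is at most $C|\ln r|^{1/3}$. ∎

## 8 Proof of Proposition 1

This section is two-dimensional.

### 8.1 The charges

By definition, $|q_i|\le C\kappa\varepsilon^2$. Divide (9) by $2\pi r$ and integrate from $\rho$ to $\varepsilon/2$. Since $u$ and $g$ are bounded, we get
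$$
|q_i|\ln(\varepsilon/\rho)\le C.
$$
Thus $m\le C\mu$. It also follows that $|q_iP_i|\le C$ and $\lambda\le C/\varepsilon$.

### 8.2 The decomposition

For fixed parameters, $\nabla u$ is Hölder continuous up to each side of $\partial D_i$; see [12]. Let $\partial_ru^-$ be the interior radial derivative. The transmission condition gives
$$
-\Delta u=g+\sum_i\sigma_i\,\mathcal H^1|_{\partial D_i},\qquad\sigma_i=-(\alpha-1)\partial_ru^-,\qquad\int_{\partial D_i}\sigma_i=q_i.
$$
Let $S_i$ be the single layer potential of $\sigma_i^0$, and define $h$ by the first identity in (12). The equation for $h$ follows from
$$
-\Delta P_i=\frac1{2\pi\rho}\mathcal H^1|_{\partial D_i}-\frac4{\pi\varepsilon^2}\mathbf 1_{D_i^*}.
$$
On a circle, the single layer potential of a mean-zero density has interior normal derivative equal to half that density. This is seen on each Fourier mode, and is used in the same way in [2]. Since $P_i$ is radial,
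$$
\sigma_i^0=-(\alpha-1)\big((\partial_rh_i)^0+\tfrac12\sigma_i^0\big),
$$
which is (13).

### 8.3 Estimates for $h$ and $S_i$

Let $E=\max_i\|\sigma_i^0\|_\infty$. Because the densities have mean zero, $|S_j|\le CE\rho$ everywhere, and
$$
|\nabla^nS_j(x')|\le CE\rho^2|x'-z_j|^{-1-n}\qquad\text{for }|x'-z_j|\ge2\rho,\quad n\le2.
$$
Let $\sum'$ denote the sum over those $j$ with $|x'-z_j|\ge\varepsilon/4$. The separation of the centres and the bound $\rho\le\varepsilon^2$ give
$$
\sum_j|S_j|\le CE\varepsilon^2,\qquad{\sum}'\big(|\nabla S_j|+|\nabla^2S_j|\big)\le CE\rho^2\varepsilon^{-3}\le CE\varepsilon.\tag{26}
$$
Hence $|h|\le C(1+E\varepsilon^2)$ and $|\Delta h|\le C\lambda^2$. For $0<\nu<1$, interior estimates on discs of radius $c/\lambda$ give
$$
\|\nabla h\|_{L^\infty(\omega_1)}+\lambda^{-\nu}[\nabla h]_{\nu,\omega_1}\le C\lambda(1+E\varepsilon^2)\le C(\lambda+E\varepsilon).\tag{27}
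$$
Inserting (26) and (27) in (13), we find $E\le C\beta(\lambda+E\varepsilon)$. For small $\varepsilon$, this gives $E\le C\beta\lambda$. This proves (12) and (14), and also $[\nabla h]_{\nu,\omega_1}\le C\lambda^{1+\nu}$.

Since $\rho\lambda\le C$, formula (13) further shows that $\sigma_i^0$, rescaled to the unit circle, has $C^\nu$ norm at most $C\beta\lambda$. The Schauder estimates for the single layer potential, together with its decay, give $|\nabla S_i|\le C\beta\lambda$ on both sides of $\partial D_i$, and
$$
\|\nabla S_i\|_\infty+s^\nu[\nabla S_i]_\nu\le C\beta\lambda\rho^2s^{-2}\qquad\text{on }\{|x'-z_i|>s\}.\tag{28}
$$

### 8.4 Conclusion

We have $|\nabla P_i|\le C/(d+\rho)$, and $[\nabla P_i]_\nu\le Cs^{-1-\nu}$ on $\{|x'-z_i|>s\}$. The discs $D_i^*$ are disjoint, so $\sum_iq_iP_i$ contributes the terms containing $m\varepsilon^2$ in (10) and (11). Estimate (10) now follows from Section 8.3.

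For (11), it remains to bound the seminorm of $\sum_j\nabla S_j$. Let $x',y'\in\omega^\delta$.

If $|x'-y'|\le\varepsilon/4$, at most one centre lies within $\varepsilon/4$ of the segment $[x',y']$. We use (28) for that centre, and the second derivative bound in (26) for the others.

If $|x'-y'|>\varepsilon/4$, we bound the gradient at each of the two points by $C\beta\lambda(\rho^2s^{-2}+\varepsilon)$, and use $s\le\varepsilon$.

In both cases the Hölder quotient is at most $C(\beta\lambda\rho^2s^{-2-\nu}+\lambda)$. This proves (11) for $\nu>0$. For $\nu=0$, it follows from (10). ∎
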